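\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\tg}{\tilde g}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Dini regularity of the rotation number]{Dini regularity of the rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorodetski and Kleptsyn proved that the rotation number of a family of circle cocycles over an ergodic base is a log-H\"older function of the parameter. We show that for $C^{1+\tau}$ fiber maps it has a strictly stronger property: it satisfies the Dini condition at every point, with a uniform bound. Conversely, every function with this property, monotone or not, is the rotation number of such a family. We also find exactly which moduli of continuity of the derivative can replace the H\"older one, and show that without any control of distortion every log-H\"older function occurs.
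\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

How the rotation number of a circle map responds to a change of the map is one of the oldest questions of one-dimensional dynamics. For strictly monotone $C^2$ families of diffeomorphisms the function $\rho(a)$ is $1/2$-H\"older, by a theorem of Graczyk \cite{Gr}. Lang \cite{La} recently showed that this exponent is generically optimal, and that H\"older continuity fails for generic monotone $C^1$ families.

For cocycles over an ergodic transformation less regularity is available. Gorodetski and Kleptsyn \cite{GK} proved that in this setting
\begin{equation}\label{e.logH}
|\rho(a')-\rho(a)|\le \frac{R}{\log |a'-a|^{-1}}\qquad\text{for } |a'-a|\le \tfrac12,
\end{equation}
which extends to non-linear maps the Craig--Simon theorem \cite{CS} on the integrated density of states (IDS). For independent random maps without a common invariant measure, H\"older continuity was later obtained in \cite{DGK}. Over a general base, however, the modulus in \eqref{e.logH} is optimal already for Schr\"odinger cocycles \cite{GaK}.

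A modulus of continuity is not all that is known about the IDS. By the Thouless formula, the density of states has bounded logarithmic potential, and \eqref{e.logH} is only a consequence of this. The formula was extended to certain affine families of linear cocycles in \cite{BCDFK}. For non-linear cocycles no such formula is available; see the comments in \cite{GK, DGK}.

Here we prove that the bound on the potential survives in the non-linear case. In a form that does not require monotonicity, it reads
\begin{equation}\label{e.dini}
\D(\rho):=\sup_{a\in J}\int_0^1 \osc(\rho;a,t)\,\frac{dt}{t}<\infty,
\end{equation}
where $J$ is the interval of parameters and $\osc(\rho;a,t)$ is the oscillation of $\rho$ on $[a-t,a+t]\cap J$. We call such functions \emph{uniformly Dini}. Estimate \eqref{e.logH} controls each scale separately, while \eqref{e.dini} controls the sum over all scales. We also show that nothing further can be proved, and obtain two exact descriptions:
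\begin{itemize}
\item under a mild assumption on distortion, for example for fiber maps bounded in $C^{1+\tau}$, the possible rotation numbers are exactly the uniformly Dini functions;
\item without such an assumption, they are exactly the log-H\"older functions.
\end{itemize}

Section \ref{s.2} contains the statements and the proof of \eqref{e.dini}. Section \ref{s.3} compares this estimate with the Thouless formula. The converse statements are proved in Section \ref{s.4}.

\section{Preliminaries and Main Results}\label{s.2}

\subsection{Preliminaries}
Let $\sigma$ be an invertible ergodic transformation of a probability space $(\M,\mu)$, and let $J\subset\R$ be a compact interval. A \emph{family of cocycles} is a collection of increasing homeomorphisms $\tg_{a,\omega}:\R\to\R$, $a\in J$, $\omega\in\M$, that commute with $x\mapsto x+1$, depend continuously on $a$ and measurably on $\omega$, and have $\tg_{a,\omega}(0)$ bounded. They are lifts of homeomorphisms $g_{a,\omega}$ of $S^1=\R/\Z$. The following fact is standard; see \cite{Her} and \cite[Proposition 2.1]{DGK}.

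\begin{prop}
For each $a\in J$ there is a number $\rho(a)$, the rotation number, such that for $\mu$-a.e.\ $\omega$ and all $x\in\R$
\[
\frac1n\,\tg_{a,\sigma^{n-1}\omega}\circ\dots\circ\tg_{a,\omega}(x)\to\rho(a).
\]
\end{prop}

We suppose that the maps $\tg_{a,\omega}$ are $C^1$, and write $\tg'_{a,\omega}$ for the derivative in $x$. Consider the following assumptions.

\smallskip
1) There is $C>0$ with $|\tg_{a',\omega}(x)-\tg_{a,\omega}(x)|\le C|a'-a|$ for all $a,a',\omega,x$.

\smallskip
2) For $M_\omega=\max\{2,\sup_{a,x}\tg'_{a,\omega}(x)\}$ one has $\Lambda:=\int\log M_\omega\,d\mu<\infty$.

\smallskip
3) There is a measurable function $K_\omega\ge1$ for which at least one of the following holds, for all $a,\omega,x,y$.
\begin{itemize}
\item[3a)] For some $\tau\in(0,1]$,
\[
|\tg'_{a,\omega}(x)-\tg'_{a,\omega}(y)|\le K_\omega|x-y|^\tau,\qquad \int\log K_\omega\,d\mu<\infty.
\]
\item[3b)] The maps are diffeomorphisms, and
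\[
|\log\tg'_{a,\omega}(x)-\log\tg'_{a,\omega}(y)|\le K_\omega\,\psi(|x-y|),\qquad \int K_\omega\,d\mu<\infty,
\]
where $\psi$ is a non-decreasing function such that
\begin{equation}\label{e.psi}
\int_0^{1/2}\frac{\psi(s)}{s\log(1/s)}\,ds<\infty .
\end{equation}
\end{itemize}

The theorem of \cite{GK} says that 1) and 2) imply \eqref{e.logH}. Assumptions 2) and 3a) hold automatically if $\M$ is compact and the maps depend continuously on $(a,\omega)$ in the $C^{1+\tau}$ topology; critical points are allowed. Condition \eqref{e.psi} is very weak: it admits $\psi(s)=(\log\log\frac1s)^{-2}$ for small $s$.

\subsection{Main results}

\begin{theorem}\label{t.main}
If a family of cocycles satisfies 1), 2) and 3), then its rotation number is uniformly Dini:
\[
\sup_{a\in J}\int_0^1 \osc(\rho;a,t)\,\frac{dt}{t}<\infty .
\]
The bound depends only on $C$, $\Lambda$, and the exponent and integrals in 3).
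\end{theorem}

\begin{remark}\label{r.stronger}
The oscillation is monotone in $t$, so $\osc(\rho;a,t)\log\frac1t\le\D(\rho)$, and \eqref{e.logH} follows with $R=\D(\rho)$. Integrating over $[t,\sqrt t]$ only, we also get $\osc(\rho;a,t)=o(1/\log\frac1t)$ at every point $a$. In particular, the log-H\"older function $1/\log\frac1a$ on $[0,\frac1{10}]$ is not uniformly Dini.
\end{remark}

Theorem \ref{t.main} has an exact converse.

\begin{theorem}\label{t.dini}
Let $\rho:J\to\R$ be uniformly Dini, and let $1\le k<\infty$. Then $\rho$ is the rotation number of a family of projectivized $SL(2,\R)$ cocycles over an irrational rotation, whose matrices are uniformly bounded in $C^k(J)$ as functions of $a$. In particular, this family satisfies 1), 2) and 3).
\end{theorem}

Assumption 3) cannot be dropped. Without it, no strengthening of \eqref{e.logH} of any kind is possible.

\begin{theorem}\label{t.logH}
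Every function $\rho:J\to\R$ satisfying \eqref{e.logH} is the rotation number of a family of cocycles over an irrational rotation that satisfies 1) and has $M_\omega$ bounded. The maps $\tg_{a,\omega}$ can be taken to be diffeomorphisms, of class $C^\infty$ in $(a,x)$.
\end{theorem}

Finally, \eqref{e.psi} is the exact threshold among concave moduli, even when $\M$ is a point.

\begin{prop}\label{p.psi}
Let $\psi:[0,\infty)\to[0,1]$ be continuous, concave, non-decreasing, and zero only at $0$. There is a lift $\tg$ of a circle diffeomorphism with $|\log\tg'(x)-\log\tg'(y)|\le\psi(|x-y|)$ such that, for the family $\tg+a$, some $c>0$ and all small $a>0$,
\[
\rho(a)-\rho(0)\ge \frac{c\,\psi(a)}{\log(1/a)}.
\]
Thus $\rho$ is not uniformly Dini if \eqref{e.psi} fails.
\end{prop}

\subsection{Proof of Theorem \ref{t.main}}
As in \cite{GK}, we count the turns that a perturbed orbit gains on an unperturbed one. The new point is to compare the perturbations of all sizes with one well-chosen orbit. A turn gained by a perturbation of size $\delta$ forces a valley of depth about $\log\frac1\delta$ in the logarithm of the derivative along that orbit, and the total depth of all valleys is limited.

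\smallskip
Let $S_0,\dots,S_L$ be real numbers. Call $[u,w]\subset[0,L]$, with $u,w$ integers, an \emph{$\eta$-valley} if both $S_u$ and $S_w$ exceed $\min_{u\le n\le w}S_n$ by at least $\eta$. Let $\nu(\eta)$ be the largest number of $\eta$-valleys with disjoint interiors. The next lemma is a form of the familiar fact that total persistence is bounded by total variation.

\begin{lemma}\label{l.valley}
$\displaystyle\int_0^\infty\nu(\eta)\,d\eta\le\sum_{n=0}^{L-1}(S_{n+1}-S_n)^+$.
\end{lemma}

\begin{proof}
For $S_n<\ell\le S_{n+1}$, take the longest run of consecutive indices ending at $n$ on which $S<\ell$, and let $m_n(\ell)$ be the minimum of $S$ on this run. Since $m_n$ is a step function, the set
\[
E_n=\{\ell-m_n(\ell): S_n<\ell\le S_{n+1}\}
\]
has Lebesgue measure at most $(S_{n+1}-S_n)^+$.

Let $[u,w]$ be an $\eta$-valley with minimum $m=S_c$, and let $n+1$ be the first index after $c$ with $S_{n+1}\ge m+\eta$. The run corresponding to $n$ and $\ell=m+\eta$ contains $c$ and lies in $(u,w)$. Hence $m_n(\ell)=m$ and $\eta\in E_n$. Valleys with disjoint interiors give different $n$. So $\nu\le\sum_n\mathbf 1_{E_n}$, and it remains to integrate.
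\end{proof}

Fix $a$, $\omega$ and $L$, and write $f_n=\tg_{a,\sigma^n\omega}$. By the mean value theorem, the composition $f_{L-1}\circ\dots\circ f_0$ has derivative $1$ at some point $y_0\in[0,1]$. Put
\[
y_{n+1}=f_n(y_n),\qquad p_n=f_n'(y_n)>0,\qquad S_n=\sum_{i<n}\log p_i .
\]
Since $S_L=0$,
\begin{equation}\label{e.balance}
\sum_{n<L}\log^+\frac1{p_n}=\sum_{n<L}\log^+p_n\le\sum_{n<L}\log M_{\sigma^n\omega}.
\end{equation}
For $h\ge1$ we measure the distortion at scale $e^{-h}$ by
\[
\kappa_n(h)=\sup_{|x-y_n|\le e^{-h}}\Bigl|\log\frac{f_n'(x)}{p_n}\Bigr|\in[0,\infty],\qquad
e_n(h)=\min\Bigl\{1,\frac{2\kappa_n(h)+4e^{-h}}{h}\Bigr\}.
\]

\begin{lemma}\label{l.turns}
Let $h\ge1$, $x_0=y_0$, and $x_{n+1}=f_n(x_n)+e^{-3h}$. Then
\[
0\le x_L-y_L\le 2+2\nu(h/2)+2\sum_{n<L}e_n(h).
\]
\end{lemma}

\begin{proof}
The first inequality follows from monotonicity. Put $s=e^{-h}$ and $\delta=s^3$. Take an odd integer $j\ge1$ with $j+1\le x_L-y_L$; there are $\lfloor (x_L-y_L)/2\rfloor$ of them. The numbers $\Delta_n=x_n-y_n-j$ satisfy $\Delta_0\le-1$, $\Delta_L\ge1$, and
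\[
\Delta_{n+1}=f_n(y_n+\Delta_n)-f_n(y_n)+\delta .
\]
So for every integer $i$,
\begin{equation}\label{e.order}
\Delta_n\ge i\ \Rightarrow\ \Delta_{n+1}>i,\qquad\quad \Delta_n<i\ \Rightarrow\ \Delta_{n+1}<i+\delta .
\end{equation}
Let $u$ be the last moment with $\Delta_u<-s$, and $w$ the first moment with $\Delta_w>s$. By \eqref{e.order}, $u<w$ and $\Delta_w<1+\delta<2-s$. Therefore the intervals $[u,w]$ attached to different odd $j$ have disjoint interiors. At most $\sum_{n<L}e_n(h)$ of them satisfy $\sum_{u\le n<w}e_n(h)\ge1$. Each of the others satisfies
\begin{equation}\label{e.good}
\sum_{u\le n<w}(\kappa_n+2s)<\frac h2,\qquad \kappa_n=\kappa_n(h),
\end{equation}
and it suffices to show that such an interval is an $h/2$-valley.

Let $c$ be the first moment after $u$ with $\Delta_c\ge-s^2$, and $c'$ the last moment before $w$ with $\Delta_{c'}\le s^2$. By \eqref{e.order} we have $\Delta_c<\delta$, $u<c\le c'<w$, and $\Delta_{c'}\ge0$. Let $z_n$ be the point of $[s^2,s]$ nearest to $|\Delta_n|$. Then $z_u=z_w=s$, $z_c=z_{c'}=s^2$, and $\delta\le sz_n$ for all $n$.

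For $u\le n<c$ we have $\Delta_n\le-z_n$ and $\Delta_{n+1}\ge-z_{n+1}$. Hence
\[
p_ne^{-\kappa_n}z_n\le f_n(y_n)-f_n(y_n-z_n)\le\delta-\Delta_{n+1}\le(1+s)z_{n+1}.
\]
For $c'\le n<w$ we have $\Delta_n\le z_n$ and $\Delta_{n+1}\ge z_{n+1}$. Hence
\[
p_ne^{\kappa_n}z_n\ge f_n(y_n+z_n)-f_n(y_n)\ge\Delta_{n+1}-\delta\ge(1-s)z_{n+1}.
\]
Take logarithms, sum, and use \eqref{e.good} together with $|\log(1\pm s)|\le2s$. This gives $S_c-S_u\le-h/2$ and $S_w-S_{c'}\ge h/2$, as required.
\end{proof}

\begin{lemma}\label{l.errors}
There is a constant $Q$, independent of $a$, such that for $\mu$-a.e.\ $\omega$
\[
\limsup_{L\to\infty}\frac1L\sum_{n<L}\int_1^\infty e_n(h)\,dh\le Q .
\]
\end{lemma}

\begin{proof}
The term $4e^{-h}/h$ contributes at most $2$ to each integral. Write $K_n=K_{\sigma^n\omega}$. Under 3b), the other term contributes at most $2K_n\int_1^\infty\psi(e^{-h})\,dh/h$. This integral is finite by \eqref{e.psi}, and the ergodic theorem applies.

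Under 3a), we have $\kappa_n(h)\le2K_ne^{-\tau h}/p_n$ whenever the right side is at most $1$. So the other term contributes at most
\[
\int_0^\infty\min\Bigl\{1,\frac{4K_n}{p_n}e^{-\tau h}\Bigr\}\,dh\le\frac1\tau\Bigl(3+\log K_n+\log^+\frac1{p_n}\Bigr).
\]
Now use \eqref{e.balance} and the ergodic theorem.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.main}]
Let $\rho_a(\delta)$ be the rotation number of the cocycle $\tg_{a,\omega}+\delta$. By Fubini's theorem, for $\mu$-a.e.\ $\omega$ and Lebesgue a.e.\ $h$, the quantity $(x_L-y_L)/L$ from Lemma \ref{l.turns} tends to $\rho_a(e^{-3h})-\rho_a(0)$. The dependence of $y_0$ on $L$ is harmless, because orbits starting in $[0,1]$ stay within distance $1$ of each other. Fatou's lemma, Lemmas \ref{l.valley}--\ref{l.errors} and \eqref{e.balance} give
\[
\int_0^{e^{-3}}\bigl(\rho_a(\delta)-\rho_a(0)\bigr)\frac{d\delta}\delta
=3\int_1^\infty\bigl(\rho_a(e^{-3h})-\rho_a(0)\bigr)\,dh\le12\Lambda+6Q .
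\]
Conjugating by $x\mapsto-x$, we get the same bound for $\rho_a(0)-\rho_a(-\delta)$. By 1) and monotonicity, for $t\le1$,
\[
\osc(\rho;a,t)\le\rho_a(Ct)-\rho_a(-Ct)\le2\lceil C\rceil .
\]
Therefore $\D(\rho)\le24\Lambda+12Q+2\lceil C\rceil\log^+(e^3C)$.
\end{proof}

\begin{remark}
Suppose that, instead of 3), the maps are $C^1$ diffeomorphisms with $\int\max_x|\log\tg'_{a,\omega}(x)|\,d\mu<\infty$ for each $a$. Then still $\osc(\rho;a,t)=o(1/\log\frac1t)$ at every $a$. Indeed, by the ergodic theorem and dominated convergence, $\limsup_L\frac1L\sum_{n<L} e_n(h)=o(1/h)$. So the non-increasing function $\rho_a(e^{-3h})-\rho_a(0)$ is at most an integrable function plus $o(1/h)$, and it remains to integrate over $[h,2h]$. By Proposition \ref{p.psi}, no rate can be given in this case.
\end{remark}

\section{The Thouless formula and the regularity of the IDS}\label{s.3}

If $\tg_{a,\omega}(x)$ is non-decreasing in $a$, then $d\rho$ is a measure on $J$. By Fubini's theorem, the integral in \eqref{e.dini} then equals $\int\log^+|a-a'|^{-1}\,d\rho(a')$. A measure of finite logarithmic energy does not charge sets of zero capacity, so we obtain the following.

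\begin{coro}\label{c.pot}
For a non-decreasing family satisfying 1), 2) and 3),
\[
\sup_{a\in J}\int_J\log\frac1{|a-a'|}\,d\rho(a')<\infty .
\]
In particular, $d\rho$ vanishes on Borel sets of zero logarithmic capacity.
\end{coro}

The linear model for this statement comes from the operators
\[
[H_\omega\phi](n)=\phi(n+1)+\phi(n-1)+V(\sigma^n\omega)\phi(n)
\]
on $\ell^2(\Z)$, where $\log(1+|V|)\in L^1(\mu)$. Their IDS is the almost sure limit
\begin{equation}\label{e.ids}
\mathcal N(E)=\lim_{L\to\infty}\frac1L\,\#\{\text{eigenvalues of }H_\omega|_{[1,L]}\text{ not exceeding }E\}.
\end{equation}
The matrices $\left(\begin{smallmatrix}E-V(\omega)&-1\\1&0\end{smallmatrix}\right)$ act on $\mathbb{RP}^1$, which we normalize to have length one. For a suitable choice of lifts, the rotation number of this cocycle is \cite{DS}
\begin{equation}\label{e.sturm}
\rho(E)=1-\mathcal N(E).
\end{equation}
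On a compact interval of energies the family satisfies 1), and the first two derivatives of the fiber maps are bounded by a polynomial in $|V(\omega)|$. So 2) and 3a) hold, and Corollary \ref{c.pot}, with $a=-E$, shows that $\int\log^+|E-E'|^{-1}d\mathcal N(E')$ is locally bounded.

This conclusion is classical. It follows from the Thouless formula, which identifies $\int\log|E-E'|\,d\mathcal N(E')$ with the non-negative Lyapunov exponent, and it is the step from which Craig and Simon \cite{CS} derive log-H\"older continuity. Theorem \ref{t.main} shows that it requires neither linearity of the maps nor analyticity in the parameter.

Converse results in spectral theory go back to Craig \cite{Cr} and P\"oschel \cite{Po}, who built almost periodic operators with prescribed eigenvalues under small divisor conditions. For stationary Jacobi matrices the possible densities of states are described in \cite{CK}; see also \cite{HR}. All these results concern monotone functions, whereas the function in Theorem \ref{t.dini} need not even have bounded variation.

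\section{Optimality}\label{s.4}

\subsection{The base}
Let $\alpha=(\sqrt5-1)/2$, and for $\theta\in[0,1)$ let $\theta_n\in[0,1)$ be the fractional part of $\theta+n\alpha$. Put $q_0=1$, $q_1=2$, $q_{m+1}=q_m+q_{m-1}$, so that $q_{m+1}\le2q_m$. With $\|\cdot\|$ denoting the distance to $\Z$, one has the standard bounds
\begin{equation}\label{e.dioph}
\|n\alpha\|\ge\frac1{3|n|}\quad(n\ne0),\qquad \|q_m\alpha\|\le\frac1{2q_m}.
\end{equation}
By the second bound, $q_m$ consecutive points of an orbit leave no gap longer than $3/(2q_m)$ on the circle. Hence
\begin{equation}\label{e.dense}
\text{any $\ell$ consecutive points $\theta_n$ are $3/\ell$-dense in $[0,1]$.}
\end{equation}

For Theorems \ref{t.dini} and \ref{t.logH} it suffices to realize functions with values in $[0,1]$ over the rotation by $\alpha$. Indeed, passing to the $m$-th iterate multiplies the rotation number by $m$. Adding to the lifts a bounded integer-valued function of $\theta$ changes it by an arbitrary constant. Both operations preserve the required properties.

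\subsection{Proof of Theorem \ref{t.dini}}
Let $N=1-\rho:J\to[0,1]$, and let $D\ge\max\{1,\D(N)\}$. Extend $N$ continuously to $\R$ by constants; this does not increase $\D(N)$. For a function $v(a,\theta)$ on $\R\times[0,1)$ write $v_n=v(a,\theta_n)$ and $\|v\|_k=\sup_\theta\|v(\cdot,\theta)\|_{C^k}$. For a small $\eps>0$ we will construct a Borel function $v$ with $\|v\|_k<\infty$ such that, for each $a$, the operators
\[
[H\phi](n)=\eps\phi(n+1)+\eps\phi(n-1)+v_n\phi(n)
\]
have IDS equal to $N(a)$ at energy $0$. The theorem then follows from \eqref{e.sturm} with $V=v/\eps$ and $E=0$.

For $\eps=0$, any function with the sign of $\theta-N(a)$ would do. We choose one and correct it so that the hopping term has no effect on the count. This inverse point of view is that of \cite{Cr,Po}. Correcting a cocycle scale by scale near a critical phase is in the spirit of \cite{Yo,WY}.

\subsubsection*{Admissible intervals}
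Put $r(a,\theta)=|\theta-N(a)|$ and $\gamma=1/15$. Given $(a,\theta)$, call an interval of integers $I=(u,w)=\{u+1,\dots,w-1\}$ \emph{admissible} if
\[
r_j\min\{j-u,\,w-j\}\ge\gamma\qquad\text{for all }j\in I .
\]

\begin{lemma}\label{l.adm}
(i) If $(u,w)$ is admissible and $r_j$ attains its minimum on it at $j=n$, then $(u,n)$ and $(n,w)$ are admissible.

(ii) If $q=q_m$ and $r_n<1/(6q)$, then $(n-q,n)$ and $(n,n+q)$ are admissible, and $r_j>1/(6q)$ on them.
\end{lemma}

\begin{proof}
In (i), $2r_j\ge r_j+r_n\ge\|(j-n)\alpha\|\ge1/(3|j-n|)$ for $j\neq n$. In (ii), let $0<i<q$. By \eqref{e.dioph}, $\|i\alpha\|>2r_n$, so $r_{n\pm i}\ge\frac12\|i\alpha\|\ge1/(6i)$. Also $\|(q-i)\alpha\|\le\|q\alpha\|+\|i\alpha\|\le\frac52\|i\alpha\|$, so $r_{n\pm i}\ge1/(15(q-i))$.
\end{proof}

The full strength of the Dini condition is used only in the next lemma.

\begin{lemma}\label{l.d}
There are a Borel function $d(a,\theta)$ with the sign of $\theta-N(a)$, and a constant $B>1$, such that $|d|\le1$, $\|d\|_k<\infty$, and
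\begin{equation}\label{e.d}
|d|\ge B^{-1/r}\ \text{ if } r>0,\qquad\quad \prod_{j\in I}\frac{|d_j|}4\ge B^{-\#I}\ \text{ if $I$ is admissible}.
\end{equation}
\end{lemma}

\begin{proof}
Let $t(a,\theta)=\min\{1,\dist(a,N^{-1}(\theta))\}$, with $t=1$ if the level set is empty. Let $\varphi_i$ be a standard mollifier of radius $2^{-i-1}$, and put
\[
d(\cdot,\theta)=\sum_{i\ge1}2^{-i(k+1)}\,\varphi_i*\bigl(\sign(\theta-N)\,\mathbf 1_{\{t(\cdot,\theta)\ge2^{-i}\}}\bigr).
\]
The series converges in the norm $\|\cdot\|_k$. Each non-zero term has the sign of $\theta-N(a)$, and the $i$-th term has modulus $2^{-i(k+1)}$ if $t\ge2^{-i+1}$. Hence $|d|\ge(t/4)^{k+1}$.

For $t<s\le1$ we have $\osc(N;a,s)\ge r$. Therefore
\[
\log\frac1t\le\int_0^1\mathbf 1_{\{r\le\osc(N;a,s)\}}\frac{ds}s\le\frac Dr ,
\]
which gives the first bound, as $r\le1$. If $I$ is admissible and $\#I=\ell$, then the points $\theta_j$, $j\in I$, are at distance at least $\gamma/\ell$ from $N(a)$ and from each other. So $\#\{j\in I:r_j\le x\}\le2x\ell/\gamma$ for all $x\ge0$. Summing the first inequality above over $I$, we get $\sum_{j\in I}\log(1/t_j)\le2D\ell/\gamma$. This gives the second bound.
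\end{proof}

\subsubsection*{Counting negative eigenvalues}
Let $|v|\le2$ and $\eps\le1$. Let $P(u,w)$ be the determinant of $H|_{(u,w)}$, with the conventions $P(u,u)=0$ and $P(u,u+1)=1$. Then
\begin{equation}\label{e.rec}
P(u,w+1)=v_wP(u,w)-\eps^2P(u,w-1),
\end{equation}
so $|P(u,w)|\le3^{w-u-1}$. For $u<n<w$ put, when the denominators are non-zero,
\[
W_n(u)=\eps^2\frac{P(u,n-1)}{P(u,n)},\qquad W_n(w)=\eps^2\frac{P(n+1,w)}{P(n,w)} .
\]
The Schur complement of $H|_{(u,n)}\oplus H|_{(n,w)}$ in $H|_{(u,w)}$ is the number $v_n-W_n(u)-W_n(w)$. For $n<w\le w'$ we have
\begin{equation}\label{e.wronsk}
W_n(w')-W_n(w)=\eps^{2(w-n)}\frac{P(w,w')}{P(n,w)P(n,w')},
\end{equation}
and symmetrically to the left of $n$. Indeed, after clearing denominators, both sides satisfy \eqref{e.rec} in $w'$. They agree for $w'=w$ and, by induction on $w$, for $w'=w+1$.

Put $\Sigma_n^i[v]=W_n(n-q_i)+W_n(n+q_i)$. This depends only on the $v_j$ with $0<|j-n|<q_i$, and $\Sigma^0_n=0$. If $r_n>0$, define the \emph{level} $i(n)$ as the largest $i\ge1$ with $r_n\le\gamma/q_i$, or as $0$ if there is none. Then $r_n>\gamma/q_{i(n)+1}$. If $n$ lies in an admissible interval $(u,w)$, then
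\begin{equation}\label{e.level}
\frac{\gamma}{2r_n}<q_{i(n)}\le\min\{n-u,\,w-n\}.
\end{equation}

\begin{lemma}\label{l.key}
Let $3B^3\eps^{1/45}\le1/2$, and let $I$ be admissible. Suppose that for each $n\in I$ the number $\Sigma_n^{i(n)}[v]$ is defined and
\begin{equation}\label{e.tuned}
\bigl|v_n-\Sigma_n^{i(n)}[v]-d_n\bigr|\le\tfrac12|d_n| .
\end{equation}
Then $|\det H|_I|\ge\prod_{j\in I}(|d_j|/4)\ge B^{-\#I}$, and $H|_I$ has exactly $\#\{j\in I:\theta_j<N(a)\}$ negative eigenvalues.
\end{lemma}

\begin{proof}
We use induction on $\ell=\#I$; the case $\ell=0$ is trivial. Let $I=(u,w)$, let $n$ minimize $r_j$ on $I$, and let $q=q_{i(n)}$. By \eqref{e.dense}, $r_n\le3/\ell$, so $q\ge\ell/90$ by \eqref{e.level}. By Lemma \ref{l.adm} and \eqref{e.level}, the intervals $(u,n)$, $(n,w)$, $(n-q,n)$, $(n,n+q)$ are admissible proper subintervals of $I$; the last two are empty if $q=1$. The induction hypothesis applies to them, so \eqref{e.wronsk} and \eqref{e.d} give
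\[
|W_n(w)-W_n(n+q)|\le\eps^{\ell/45}\,3^\ell B^{2\ell}\le\tfrac12B^{-\ell}\le\tfrac18|d_n| .
\]
The same bound holds on the left. By \eqref{e.tuned}, the Schur complement $v_n-W_n(u)-W_n(w)$ is within $\frac34|d_n|$ of $d_n$. Thus it has the sign of $d_n$ and modulus at least $|d_n|/4$. Under Schur complementation determinants multiply and numbers of negative eigenvalues add, which completes the induction.
\end{proof}

\subsubsection*{The correction}
Let $N_m$ be the mollification of $N$ with radius $\exp(-4Dq_m/\gamma)$. By Remark \ref{r.stronger}, $|N_m-N|\le\gamma/(4q_m)$. Fix a smooth function $\chi$ equal to $1$ on $[-\frac54,\frac54]$ and supported in $[-\frac74,\frac74]$, and put $\chi_m=\chi\bigl(q_m(\theta-N_m(a))/\gamma\bigr)$. Then
\[
\chi_m=1\ \text{ if } r\le\gamma/q_m,\qquad \chi_m=0\ \text{ if } r\ge2\gamma/q_m,\qquad \|\chi_m\|_k\le A_0^{q_m}
\]
for some constant $A_0$. Note that $2\gamma<1/6$. Define $v^0=d$ and
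\[
v^m=v^{m-1}+\chi_m\cdot\bigl(\Sigma_0^m[v^{m-1}]-\Sigma_0^{m-1}[v^{m-1}]\bigr),
\]
where the added term is taken to be zero outside the set $\{r<1/(6q_m)\}$.

\begin{lemma}\label{l.ind}
If $\eps$ is small enough, then for all $m\ge0$:
\begin{itemize}
\item[(a$_m$)] the functions $v^i$, $1\le i\le m$, are well defined, and $\|v^i-v^{i-1}\|_k\le\eps^{q_i/2}$;
\item[(b$_m$)] for all $(a,\theta)$, the function $v^m$ satisfies \eqref{e.tuned} at every site of level at most $m$.
\end{itemize}
The limit $v=\lim v^m$ satisfies \eqref{e.tuned} at every site with $r_n>0$.
\end{lemma}

\begin{proof}
The statement (a$_0$) is empty. Note that (a$_m$) gives $|v^m|\le2$ and $\|v^m\|_k\le\|d\|_k+1$.

\emph{(a$_m$) implies (b$_m$).} Let $n$ have level $i\le m$, and let $1\le l\le i$. Then $r_n\le\gamma/q_l$, so $\chi_l=1$ at the site $n$. By Lemma \ref{l.adm}(ii), the functions $\chi_l,\chi_{l+1},\dots$ vanish at all sites $j$ with $0<|j-n|<q_l$. So $v^m=v^{l-1}$ at these sites, and each of $\Sigma^l_n$, $\Sigma_n^{l-1}$ takes the same value on $v^{l-1}$ as on $v^m$. Summing over $l$, we obtain $v^i_n=d_n+\Sigma^i_n[v^m]$. Therefore, for small $\eps$,
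\[
\bigl|v^m_n-\Sigma_n^i[v^m]-d_n\bigr|=|v_n^m-v_n^i|\le2\eps^{q_{i+1}/2}\le\tfrac12B^{-q_{i+1}/\gamma}\le\tfrac12|d_n| .
\]
The last step uses \eqref{e.d} and $r_n>\gamma/q_{i+1}$. Once all the (a$_m$) are known, the same argument applies to $v$ in place of $v^m$.

\emph{(a$_{m-1}$) and (b$_{m-1}$) imply (a$_m$).} Let $r_0<1/(6q_m)$. The intervals $(0,q_{m-1})$, $(0,q_m)$ and their mirror images are admissible. By \eqref{e.level}, their sites have level at most $m-1$. By Lemma \ref{l.key}, the corresponding determinants for $v^{m-1}$ have modulus at least $B^{-q_m}$, so $v^m$ is well defined. By \eqref{e.rec}, every determinant of size at most $q_m$ has $\|\cdot\|_k$-norm at most $A_1^{q_m}$, where $A_1$ depends only on $k$ and $\|d\|_k$. Now \eqref{e.wronsk} and the quotient rule give
\[
\|v^m-v^{m-1}\|_k\le A^{q_m}\eps^{2q_{m-1}}\le(A\eps)^{q_m},
\]
with $A$ independent of $m$ and $\eps$. It suffices to take $\eps\le A^{-2}$.
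\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.dini}]
Fix $a$, and a point $\theta$ for which the limit \eqref{e.ids} at $E=0$ equals the IDS $\mathcal N(0)$ of $H$. By \eqref{e.dense}, for each $m$ there is $1\le n\le19q_m$ with $r_n<1/(6q_m)$. The interval $I=(n,n+q_m)$ is admissible. By Lemmas \ref{l.key} and \ref{l.ind} and equidistribution, $H|_I$ has $q_mN(a)+o(q_m)$ negative eigenvalues.

On the other hand, cutting a bond is a perturbation of rank two. So, up to a bounded error, this number is the difference of the counts in \eqref{e.ids} for $L=n+q_m$ and $L=n$, which is $q_m\mathcal N(0)+o(q_m)$. Hence $\mathcal N(0)=N(a)$.
\end{proof}

\subsection{Proof of Theorem \ref{t.logH}}
Here we first prescribe one orbit for each $a$, and then find maps that have these orbits. After rescaling the parameter we may assume that $|J|\le1/2$ and that $\rho:J\to[0,1]$ satisfies \eqref{e.logH}. Fix $M\ge\max\{2,e^{6R}\}$. We consider only $\theta$ outside the orbit of $0$; on that orbit the maps can be taken to be the identity.

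\subsubsection*{The orbits}
For $i<n$, let $T(i,n)$ be the least $T\ge n$ with $\theta_T<\min\{\theta_i,\dots,\theta_{n-1}\}$, and put
\[
b(i,n)=2T(i,n)-i-n\ge n-i .
\]
If $T(i,n)>n$, then $T(i,n+1)=T(i,n)$, so $b(i,n+1)=b(i,n)-1$. If $T(i,n)=n$, then $b(i,n+1)>b(i,n)$. For a given $n$ the second case occurs for only finitely many $i$, since the backward orbit is dense. Define
\[
(X_i,Y_i)=\begin{cases}
(M^{-i-1},\ M^{-i}),& i>0,\\
(M^{-1},\ 1-M^{-b(0,1)}),& i=0,\\
(-M^{-b(i,0)},\ -M^{-b(i,1)}),& i<0.
\end{cases}
\]
Then $|X_i|,|Y_i|\le M^{-|i|}$, and $Y_i=MX_i$ for all but finitely many $i$. Moreover, there is $\lambda=\lambda(\theta)\in(0,\frac12]$ such that
\begin{equation}\label{e.cone}
\lambda\le\frac{Y_i-j}{X_i-j}\le M\qquad\text{for all }i,j\in\Z .
\end{equation}
Indeed, $X_i$ and $Y_i$ lie between the same two consecutive integers. If $j$ is one of these two, the ratio lies in $(0,M]$, and it lies in $[\frac12,M]$ with finitely many exceptions. Moving $j$ further away brings the ratio closer to $1$.

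Put $s_i(a)=\mathbf 1_{\{\theta_i<\rho(a)\}}$, $\xi(a,\theta)=\sum_is_i(a)X_i$, and $\zeta(a,\theta)=\sum_is_i(a)Y_i$. By construction, $\zeta(a,\theta)=s_0(a)+\xi(a,\theta_1)$. It suffices to find maps with
\begin{equation}\label{e.interp}
\tg_{a,\theta}(\xi(a,\theta))=\zeta(a,\theta)\qquad\text{for all }a\in J .
\end{equation}
The $n$-th image of $\xi(a,\theta)$ is then $s_0(a)+\dots+s_{n-1}(a)+\xi(a,\theta_n)$, so the rotation number is $\rho(a)$.

Fix $\theta$, and let
\[
\Gamma=\{(a,\ \xi(a,\theta)+j,\ \zeta(a,\theta)+j):a\in J,\ j\in\Z\}.
\]
Put $\Phi(x)=\max\{Mx,\lambda x\}$ and $C_0=4(M+1)$.

\begin{lemma}\label{l.compat}
Any two points $(a,x,y)$ and $(a',x',y')$ of $\Gamma$ satisfy
\[
y-y'\le\Phi(x-x')+C_0|a-a'| .
\]
\end{lemma}

\begin{proof}
Let $Z=\{i:s_i(a)\ne s_i(a')\}$. For some integer $j$ and a common sign,
\[
x-x'=j\pm\sum_{i\in Z}X_i,\qquad y-y'=j\pm\sum_{i\in Z}Y_i .
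\]
If $Z$ is empty there is nothing to prove. Otherwise, by \eqref{e.dioph} and \eqref{e.logH}, distinct elements of $Z$ differ by at least
\[
\ell=\frac1{3|\rho(a)-\rho(a')|}\ge\frac{\log|a-a'|^{-1}}{3R}.
\]
So all elements of $Z$, except one nearest to $0$, have modulus at least $\ell/2$. Together they contribute at most $4M^{-\ell/2}\le4|a-a'|$ to each sum. Apply \eqref{e.cone} to the remaining element, and use that $\Phi$ is $M$-Lipschitz.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t.logH}]
Let $\Psi(x)=\max\{2Mx,\lambda x/2\}$, and thicken $\Gamma$ to
\[
\Gamma_\delta=\{(a+p,\ x+q,\ y+Mq):(a,x,y)\in\Gamma,\ |p|,|q|\le\delta\}.
\]
We claim that for small $\delta=\delta(\theta)>0$ any two points of $\Gamma_\delta$ satisfy
\begin{equation}\label{e.compat}
y-y'\le\Psi(x-x')+2C_0|a-a'| .
\end{equation}
This is clear if the two points have the same value of $y-Mx$. The values of $y-Mx$ lie in $F+(M-1)\Z$ for a finite set $F$, so different values are uniformly separated. By Lemma \ref{l.compat}, for two points of $\Gamma$ with different values, $|x-x'|+|a-a'|$ is then bounded away from zero. By the same lemma such pairs satisfy \eqref{e.compat} with a uniform positive margin, and the claim follows.

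Now use McShane's extension formula \cite{Mc}:
\[
\hat g(a,x)=\inf_{(a',x',y')\in\Gamma_\delta}\bigl(y'+\Psi(x-x')+2C_0|a-a'|\bigr).
\]
Since $\Psi$ is subadditive, \eqref{e.compat} shows that $\hat g$ is finite, that its graph contains $\Gamma_\delta$, and that \eqref{e.compat} holds on its whole graph. Also $\hat g(a,x+1)=\hat g(a,x)+1$.

Let $\tg_{a,\theta}(x)$ be the convolution of $\hat g$ with an even mollifier supported in $[-\delta,\delta]^2$. It is $C^\infty$ and satisfies $\lambda/2\le\partial_x\tg\le2M$ and $|\partial_a\tg|\le2C_0$. It satisfies \eqref{e.interp} because $\hat g$ is affine on the square of side $2\delta$ centered at $(a,\xi(a,\theta))$. The numbers $\lambda$ and $\delta$ are determined by $M$ and finitely many pairs $(X_i,Y_i)$, so they can be chosen measurably in $\theta$. The maps are then Lebesgue measurable in $\theta$.
\end{proof}

\begin{remark}
Taking $b(i,n)=n-i$, and applying the extension formula directly to $\Gamma$ and $\Phi$, one realizes $\rho$ by uniformly bi-Lipschitz maps, with $\lambda=1/M$. This example and the one in Theorem \ref{t.dini} (applied with $k+1$) take values in compact sets of families, in the $C^0$ and $C^k$ topologies respectively. Passing to the shift on sequences of such families gives continuous cocycles over a homeomorphism of a compact metric space, as in \cite{GK}. For the smooth maps in Theorem \ref{t.logH} we claim only measurable dependence on the base point.
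\end{remark}

\subsection{Proof of Proposition \ref{p.psi}}
Let $\tg(x)=x+\phi(x)$, where $\phi$ is even and $1$-periodic, $\phi(0)=0$, and
\[
\phi'(x)=\tfrac14\min\{\psi(x),\psi(\tfrac12-x)\}\qquad\text{on }[0,\tfrac12].
\]
Then $|\phi'|\le\frac14$ and $|\phi'(x)-\phi'(y)|\le\frac12\psi(|x-y|)$, which gives the bound on $\log\tg'$. The point $0$ is fixed, so $\rho(0)=0$. By concavity, $\phi(x)\ge|x|\psi(|x|)/32$ for $|x|\le\frac12$.

Follow the orbit of $-\frac12$ under $\tg+a$. While $a\le|x|\le\frac12$, each step moves it to the right by at least $|x|\psi(a)/32$. It crosses $[-a,a]$ in at most three steps. So it passes $\frac12$ after $O(\psi(a)^{-1}\log\frac1a)$ steps, and $\rho(a)$ is at least the reciprocal of this number. \qed

\end{document}
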